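\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\title[Stability of a singular vortex dynamics]{A short proof of the stability of a singular vortex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banica and Vega proved that the corner created in finite time by a selfsimilar solution of the binormal flow survives a class of small regular perturbations. We give a short self-contained proof of their theorem. We follow the tangent vector along the parabolas $x=\sigma\sqrt t$, on which the selfsimilar tangent is constant. A single integration then compares the two flows on the whole line, and a crude form of the modified wave operator is sufficient.
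\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the formation of a corner for the binormal flow
\begin{equation}\label{binormal}
\chi_t=\chi_x\land\chi_{xx},
\end{equation}
where $\chi(t,\cdot)$ is a curve of $\R^3$ parametrized by arclength. The equation goes back to Da Rios \cite{DaR} and to Arms and Hama \cite{ArHa}, as a model for a vortex filament in an ideal fluid. A recent account can be found in \cite{DMV}. If $c$ and $\tau$ are the curvature and the torsion of the curve, and $(T,n,b)$ is its Frenet frame, then \eqref{binormal} reads $\chi_t=cb$.

For $a>0$, let $G_a$ be the curve of curvature $a$ and torsion $x/2$ such that $G_a(0)=(0,0,2a)$ and whose Frenet frame at $x=0$ is the canonical basis. Then $\chi_a(t,x)=\sqrt t\,G_a(x/\sqrt t)$ is a selfsimilar solution of \eqref{binormal}. We write $T_a=G_a'$. The following property of this explicit curve, proved in \cite{GRV}, is the only result on the binormal flow that we shall quote.

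\medskip
\noindent{\bf Theorem} (Guti\'errez--Rivas--Vega). {\it The limits $A_a^\pm=\lim_{x\to\pm\infty}T_a(x)$ exist, and the angle $\theta$ between $A_a^+$ and $-A_a^-$ satisfies}
\begin{equation}\label{angle}
\sin\frac\theta2=e^{-\pi\frac{a^2}{2}}.
\end{equation}

So $\chi_a$ is smooth for $t>0$ and has a corner at $t=0$. Banica and Vega showed in \cite{BV09} that this behaviour is stable. Their perturbations are described through Hasimoto's transform \cite{Ha}, which links \eqref{binormal} to the cubic equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+\frac12\left(|u|^2-\frac{a^2}{t}\right)u=0
\end{equation}
by the relations $c=|u|$ and $\tau=\partial_x\arg u$. The pseudo-conformal change of unknown
\begin{equation}\label{pc}
u(t,x)=\frac{e^{i\frac{x^2}{4t}}}{\sqrt t}\,\overline v\left(\frac1t,\frac xt\right)
\end{equation}
turns \eqref{NLS} into
\begin{equation}\label{GP}
iv_t+v_{xx}+\frac1{2t}\left(|v|^2-a^2\right)v=0,
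\end{equation}
and $\chi_a$ corresponds to $v=a$. As in \cite{BV09}, we look for $v$ close at infinity to
$$v_1(t)=a+e^{i\frac{a^2}{2}\log t}e^{it\partial_x^2}u_+,$$
where the asymptotic state $u_+$ satisfies, for some small $\delta>0$,
\begin{equation}\label{small}
\|u_+\|_{\dot H^{-2}}+\|u_+\|_{H^3}+\|u_+\|_{W^{3,1}}+\|x^2u_+\|_{H^1}\leq\delta.
\end{equation}
Here $\|f\|_{\dot H^{-2}}=\|\xi^{-2}\hat f\|_{L^2}$ and $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. Throughout the paper $C$ denotes constants that depend only on $a$ and on the time $t_0$ below.

Our first statement provides $v$.

\begin{theorem}\label{wave}
Let $0<a<1$ and $t_0>0$. Assume \eqref{small}, with $\delta$ small in terms of $a$ and $t_0$. Then \eqref{GP} has exactly one solution such that $v-v_1\in\mathcal C([t_0,\infty),H^3)$ and $\|(v-v_1)(t)\|_{H^3}=\mathcal O(t^{-\frac12})$ at infinity. It satisfies
\begin{equation}\label{rate}
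\|(v-v_1)(t)\|_{H^3}\leq\frac{C\delta}{\sqrt t},\qquad t\geq t_0.
\end{equation}
\end{theorem}

The solution in \cite[Theorem 1.4]{BV09} belongs to this uniqueness class, so it is the same as ours. Our main purpose is to prove the next statement, which is Theorem 1.5 of \cite{BV09} with the explicit threshold $a_0=1$.

\begin{theorem}\label{stab}
Let $0<a<1$, $\epsilon>0$ and $\tilde t_0>0$. Assume \eqref{small}, with $\delta$ small in terms of $a$, $\epsilon$ and $\tilde t_0$. Let $v$ be given by Theorem \ref{wave} with $t_0=1/\tilde t_0$, and $u$ by \eqref{pc}. Then there is a solution $\chi$ of $\chi_t=cb$ on $(0,\tilde t_0]\times\R$, with curvature $c=|u|>0$ and torsion $\tau=\partial_x\arg u$, that has the following properties.

(i) There is a unique curve $\chi_0$ such that
$$|\chi(t,x)-\chi_0(x)|<4a\sqrt t,\qquad 0<t\leq\tilde t_0,\quad x\in\R,$$
and $\chi_0$ is Lipschitz.

(ii) For all $x>0$,
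$$|\chi_0(x)-\chi_0(0)-A_a^+x|<\epsilon\,x,\qquad|\chi_0(0)-\chi_0(-x)-A_a^-x|<\epsilon\,x,$$
where the angle between $A_a^+$ and $-A_a^-$ is given by \eqref{angle}.
\end{theorem}

\begin{remark}
The restriction on $a$ serves only to produce $v$. The proof of (i) and (ii) applies to any $a>0$ and to any solution with $v-v_1\in\mathcal C([t_0,\infty),H^3)$ that satisfies \eqref{rate}.

In \cite{BV09} the factor $\frac12$ in \eqref{NLS} and \eqref{GP} is scaled out, which amounts to dividing $v$, $a$ and $u_+$ by $\sqrt2$. We keep it, as in \cite{BV13}, so that $|u|$ is the curvature. Also, the factor $\pi$ in \eqref{angle} is missing in the arXiv version of \cite{BV09}; see \cite{BV13,DMV} for the correct formula.
\end{remark}

Let us describe the earlier arguments. In \cite{BV09} the decay of the derivatives of $v-v_1$ is first improved to $1/t$, by means of the oscillations of the quadratic terms. This yields pointwise bounds on the curvature, on the torsion and on a phase. The tangent vectors of $\chi$ and $\chi_a$ are then compared in three stages: on the axis $x=0$ by an equation in time, for $|x|\lesssim\sqrt t$ by Gronwall's lemma, and for $|x|\gtrsim\sqrt t$ by an integration by parts.

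The later works \cite{BV12,BV13,BV15} go further. They prescribe the curve at $t=1$ or at $t=0$, allow any $a$, and recover the exact angle. Gu\'erin \cite{Gu} gave a concise treatment of the problem with data at $t=0$, taking the wave operator of \cite{BV09} and its $1/t$ rate as known. Both \cite{BV13} and \cite{Gu} obtain, by repeated integrations by parts, traces at $t=0$ for the tangent vector and for a modulated normal vector. These traces are then matched with the selfsimilar profile.

For Theorem \ref{stab} none of these steps is needed. Our proof rests on the identity
\begin{equation}\label{key}
|xT_x+2tT_t|=|xu+2itu_x|.
\end{equation}
On the left is the generator of the dilations, whose orbits are the parabolas $x=\sigma\sqrt t$. On the right is the Galilean operator, classical in scattering theory, which annihilates the singular part $ae^{ix^2/4t}/\sqrt t$ of $u$. What is left can be integrated in absolute value along the parabolas, down to their common vertex $(0,0)$. This compares $T(t,x)$ with $T_a(x/\sqrt t)$ for all $x$ at once. Moreover, since the theorem is about a primitive of $T$, the errors may be measured in $L^2$. This is why the rate \eqref{rate} is sufficient.

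Several ingredients are borrowed. The profile $v_1$, the fixed point scheme and the integration by parts \eqref{osc} come from \cite{BV09}. The parallel frame is due in this context to Koiso \cite{Ko}, and we use it as in \cite[\S2]{BV13}. The right-hand side of \eqref{key}, divided by $x$, occurs in \cite[Lemma 4.1]{BV09} and \cite[\S4]{BV13} as the remainder of an integration by parts at fixed time, and Lemma \ref{estu} is a bound of the same type. The identification of the profile along a sequence $(t_n,\sigma\sqrt{t_n})$ in \S\ref{vertex} is an idea of \cite[\S5]{BV13}, also used in \cite{Gu}. What is new, to our knowledge, is the integration of \eqref{key} along whole parabolas, and the economy that results from it.

We prove Theorem \ref{wave} in \S\ref{wavesection}, part (i) of Theorem \ref{stab} in \S\ref{flowsection}, and part (ii) in \S\ref{cornersection}. Section \ref{extrasection} contains two complements that play no role in these proofs. The compatibility of the frame equations is checked in the Appendix.

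\section{The modified wave operator}\label{wavesection}

\subsection{The integral equation}
We set $\gamma=a^2/2$ and
$$U(t)=e^{i\gamma\log t}e^{it\partial_x^2},\qquad\cL=i\partial_t+\partial_x^2+\frac\gamma t=U(t)\,i\partial_t\,U(t)^{-1},\qquad w(t)=U(t)u_+.$$
Writing $v=v_1+r=a+w+r$, equation \eqref{GP} becomes
\begin{equation}\label{eqr}
\cL r=-\frac1t\big(\gamma\overline w+\gamma\overline r+Q(w+r)\big),\qquad Q(f)=\frac a2\left(f^2+2|f|^2\right)+\frac12|f|^2f.
\end{equation}
It is therefore enough to find a fixed point of
\begin{equation}\label{fixed}
\Gamma r=\cD\big(\gamma\overline w+\gamma\overline r+Q(w+r)\big),\qquad\cD f(t)=-iU(t)\int_t^\infty U(s)^{-1}f(s)\,\frac{ds}{s}.
\end{equation}
We work in the Banach space $X$ of the functions $r\in\mathcal C([t_0,\infty),H^3)$ such that
$$\|r\|_X=\sup_{t\geq t_0}\sqrt t\,\|r(t)\|_{H^3}<\infty.$$
Since $U(t)$ is unitary on $H^3$, we have $\|\cD f\|_X\leq2\|f\|_X$.

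\subsection{The fixed point: proof of Theorem \ref{wave}}
The only term of \eqref{fixed} without decay is $\overline w$. The Fourier transform of $U(s)^{-1}\overline w(s)$ is $s^{-ia^2}e^{2is\xi^2}\,\widehat{\overline{u_+}}(\xi)$, and an integration by parts gives
\begin{equation}\label{osc}
\left|\int_t^{t'}e^{2is\xi^2}\frac{ds}{s^{1+ia^2}}\right|\leq\frac{C}{t\,\xi^2},\qquad t'\geq t.
\end{equation}
As $u_+\in\dot H^{-2}\cap H^3$, the improper integral $\cD\overline w$ converges in $H^3$, and
\begin{equation}\label{linear}
\|\cD\overline w(t)\|_{H^3}\leq\frac{C\delta}{t}.
\end{equation}

Let now $\delta\leq R\leq1$, and let $r,\tilde r$ lie in the closed ball of radius $R$ of $X$. The dispersion inequality gives $\|w(t)\|_{W^{3,\infty}}\leq C\delta/\sqrt t$, and $H^3$ is an algebra. Hence the multiplication by $(w+r)(t)$, or by its conjugate, has norm at most $CR/\sqrt t$ on $H^3$. Since $\|(w+r)(t)\|_{H^3}\leq CR$ and $Q$ has only quadratic and cubic terms,
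\begin{equation}\label{Q}
\|Q(w+r)\|_{H^3}\leq\frac{CR^2}{\sqrt t},\qquad\|Q(w+r)-Q(w+\tilde r)\|_{H^3}\leq\frac{CR}{\sqrt t}\,\|r-\tilde r\|_{H^3}.
\end{equation}
Recalling that $2\gamma=a^2$, we get for some $C_0=C_0(a,t_0)\geq1$
$$\|\Gamma r\|_X\leq C_0\delta+(a^2+C_0R)R,\qquad\|\Gamma r-\Gamma\tilde r\|_X\leq(a^2+C_0R)\|r-\tilde r\|_X.$$
We take $R=2C_0\delta/(1-a^2)$, with $\delta$ so small that $C_0R\leq(1-a^2)/2$. Then $\Gamma$ is a contraction of the ball into itself. This gives the existence of $v$ and the bound \eqref{rate}.

For the uniqueness, let $r,\tilde r\in X$ be two solutions of \eqref{eqr}, of any size, and let $d(t)=\|(r-\tilde r)(t)\|_{H^3}$. The second bound in \eqref{Q} holds with some constant $K$ in place of $CR$. By Duhamel's formula on $[t,t']$,
$$d(t)\leq d(t')+\int_t^{t'}\left(\gamma+\frac K{\sqrt s}\right)d(s)\,\frac{ds}s,$$
so $d(t)\leq e^{2K/\sqrt t}(t'/t)^\gamma d(t')$ by Gronwall's lemma. As $\gamma<\frac12$, letting $t'\to\infty$ gives $d=0$.\qed

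\section{The binormal flow for positive times}\label{flowsection}
From now on $0<t\leq\tilde t_0$, and $u$ is defined by \eqref{pc}. By \eqref{GP}, the function $v-a$ is continuous in time with values in $H^3$, and $\mathcal C^1$ with values in $H^1$. So $u$, $u_x$, $u_{xx}$ and $u_t$ are continuous, and \eqref{NLS} holds pointwise.

\subsection{Estimates on the filament function}
All that we need to know about $u$ is contained in the next lemma.

\begin{lemma}\label{estu}
Let $g(x)=|\hat u_+(x/2)|/\sqrt{4\pi}$. Then $\|g\|_{L^1}\leq C\delta$,
\begin{equation}\label{uinfty}
\left|\sqrt t\,u(t,x)-ae^{i\frac{x^2}{4t}}\right|\leq C\delta\sqrt t,
\end{equation}
and there is a continuous function $h\geq0$ such that
\begin{equation}\label{Ju}
|xu+2itu_x|(t,x)\leq|x|\,g(x)+h(t,x),\qquad\|h(t)\|_{L^2}\leq C\delta\sqrt t.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\|\hat u_+\|_{L^1}\leq C\|u_+\|_{H^1}$. The left-hand side of \eqref{uinfty} equals $|w+r|(1/t,x/t)$, which is controlled by the dispersion inequality and by \eqref{rate}. Next, differentiating \eqref{pc} gives
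$$|xu+2itu_x|(t,x)=\frac2{\sqrt t}\,|w'+r'|\left(\frac1t,\frac xt\right),$$
where the prime is the derivative in the second argument. By the explicit kernel of the Schr\"odinger group,
$$\frac2{\sqrt t}\,|w'|\left(\frac1t,\frac xt\right)=\frac1{\sqrt\pi}\left|\int e^{-i\frac{xy}2}e^{i\frac{ty^2}4}u_+'(y)\,dy\right|.$$
With $1$ in place of $e^{ity^2/4}$, the right-hand side is $|x|g(x)$. So we can take
$$h(t,x)=\frac1{\sqrt\pi}\left|\int e^{-i\frac{xy}2}\left(e^{i\frac{ty^2}4}-1\right)u_+'(y)\,dy\right|+\frac2{\sqrt t}\,|r'|\left(\frac1t,\frac xt\right).$$
Plancherel's identity, \eqref{small} and \eqref{rate} give
$$\|h(t)\|_{L^2}\leq\frac t2\,\|y^2u_+'\|_{L^2}+2\,\|r'(1/t)\|_{L^2}\leq C\delta\sqrt t,$$
where we have used $y^2u_+'=(y^2u_+)'-2yu_+$ and $2|y|\leq1+y^2$.
\end{proof}

We take $\delta$ small enough for \eqref{uinfty} to imply
\begin{equation}\label{curv}
0<|u(t,x)|<\frac{2a}{\sqrt t}.
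\end{equation}

\subsection{The curves and their trace: proof of Theorem \ref{stab} (i)}\label{curves}
We write $u=\alpha+i\beta$ and $V=\frac12(|u|^2-a^2/t)$, and we introduce the antisymmetric matrices
$$M(u)=\begin{pmatrix}0&\alpha&\beta\\-\alpha&0&0\\-\beta&0&0\end{pmatrix},\qquad\Omega=\begin{pmatrix}0&-\beta_x&\alpha_x\\\beta_x&0&-V\\-\alpha_x&V&0\end{pmatrix}.$$
Equation \eqref{NLS} is the compatibility condition of the system
\begin{equation}\label{frame}
F_x=M(u)F,\qquad F_t=\Omega F.
\end{equation}
So for each choice of $F(\tilde t_0,0)\in SO(3)$ this system has a unique $\mathcal C^1$ solution, which takes values in $SO(3)$; see the Appendix. Calling $T,e_1,e_2$ the rows of $F$, we have
\begin{equation}\label{T}
T_x=\alpha e_1+\beta e_2,\qquad T_t=-\beta_xe_1+\alpha_xe_2,
\end{equation}
and $(T\land T_x)_x=(\alpha e_2-\beta e_1)_x=T_t$. Therefore
$$\chi(t,x)=\chi_a(\tilde t_0,0)-\int_t^{\tilde t_0}(T\land T_x)(s,0)\,ds+\int_0^xT(t,y)\,dy$$
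satisfies $\chi_x=T$ and $\chi_t=T\land T_x$, which is \eqref{binormal}. By \eqref{curv} we can write $u=|u|e^{i\phi}$ with $\phi$ real and $\mathcal C^1$. The first equation in \eqref{frame} then gives
\begin{equation}\label{Frenet}
c=|u|,\qquad n+ib=e^{-i\phi}(e_1+ie_2),\qquad\tau=n_x\cdot b=\phi_x.
\end{equation}
Thus $\chi$ is a flow associated with $u$ by Hasimoto's transform.

Since $|\chi_t|=c<2a/\sqrt t$, the limit $\chi_0(x)=\lim_{t\to0}\chi(t,x)$ exists and satisfies the inequality in (i). This inequality clearly determines $\chi_0$. Each $\chi(t,\cdot)$ is $1$-Lipschitz, hence so is $\chi_0$.\qed

\section{The formation of the corner}\label{cornersection}
We first find the limit of $T$ at the vertex of each parabola $x=\sigma\sqrt t$, along a sequence of times. Then we bound the variation of $T$ along the parabola.

\subsection{The limit at the vertex}\label{vertex}
Let $F_a(\sigma)$ solve $F_a'=M(ae^{i\sigma^2/4})F_a$ with $F_a(0)=I$. By the relations \eqref{Frenet} with $\phi=\sigma^2/4$, the first row of $F_a$ is $T_a$. We have
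$$\partial_\sigma\Big(F_a(\sigma)^{-1}F(t,\sigma\sqrt t)\Big)=F_a(\sigma)^{-1}\,M\Big(\sqrt t\,u(t,\sigma\sqrt t)-ae^{i\frac{\sigma^2}4}\Big)\,F(t,\sigma\sqrt t).$$
Since $F_a$ and $F$ are rotations, \eqref{uinfty} yields
\begin{equation}\label{profile}
\big\|F(t,\sigma\sqrt t)-F_a(\sigma)F(t,0)\big\|\leq C\delta\,|\sigma|\sqrt t.
\end{equation}
By compactness, $F(t_k,0)$ tends to some $\Theta\in SO(3)$ along a sequence $t_k\to0$. We replace $F$ by $F\Theta^{-1}$, which only changes the choice of $F(\tilde t_0,0)$ left free in \S\ref{curves}. Now $F(t_k,0)\to I$, and \eqref{profile} shows that
\begin{equation}\label{limit}
\lim_{k\to\infty}T(t_k,\sigma\sqrt{t_k})=T_a(\sigma)\qquad\text{for every }\sigma\in\R.
\end{equation}

\subsection{Estimates along the parabolas}
By \eqref{T},
$$xT_x+2tT_t=(x\alpha-2t\beta_x)\,e_1+(x\beta+2t\alpha_x)\,e_2.$$
The two coefficients are the real and imaginary parts of $xu+2itu_x$, which proves \eqref{key}. Fix $(t,x)$. For $0<\lambda\leq1$ we get from \eqref{key} and \eqref{Ju}
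$$\left|\frac d{d\lambda}T(\lambda^2t,\lambda x)\right|\leq|x|\,g(\lambda x)+\frac{h(\lambda^2t,\lambda x)}\lambda.$$
We integrate from $\lambda=\sqrt{t_k/t}$ to $\lambda=1$ and let $k\to\infty$. By \eqref{limit} with $\sigma=x/\sqrt t$,
\begin{equation}\label{main}
\left|T(t,x)-T_a\left(\frac x{\sqrt t}\right)\right|\leq\eta(x)+H(t,x),
\end{equation}
where
$$\eta(x)=\left|\int_0^xg(y)\,dy\right|\leq C\delta,\qquad H(t,x)=\int_0^1h(\lambda^2t,\lambda x)\,\frac{d\lambda}\lambda.$$
By Minkowski's inequality and \eqref{Ju},
\begin{equation}\label{H}
\|H(t)\|_{L^2}\leq\int_0^1\|h(\lambda^2t)\|_{L^2}\,\frac{d\lambda}{\lambda^{3/2}}\leq C\delta\sqrt t\int_0^1\frac{d\lambda}{\sqrt\lambda}=2C\delta\sqrt t.
\end{equation}

\subsection{The corner: proof of Theorem \ref{stab} (ii)}
We integrate \eqref{main} between $0$ and $x$. On this interval $\eta\leq\eta(x)$, so the Cauchy--Schwarz inequality and \eqref{H} give
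$$\left|\chi(t,x)-\chi(t,0)-\int_0^xT_a\left(\frac y{\sqrt t}\right)dy\right|\leq\eta(x)\,|x|+C\delta\sqrt{t|x|}.$$
Let $t\to0$. For $\pm x>0$ the integral tends to $A_a^\pm x$ by dominated convergence, and we obtain
\begin{equation}\label{cone}
|\chi_0(x)-\chi_0(0)-A_a^\pm x|\leq\eta(x)\,|x|\leq C\delta\,|x|,\qquad\pm x>0.
\end{equation}
For $C\delta<\epsilon$ these are the two inequalities in (ii). Theorem \ref{stab} is proved.\qed

\begin{remark}
Since $\eta(x)\to0$ as $x\to0$, estimate \eqref{cone} shows that $\chi_0$ has one-sided derivatives $A_a^\pm$ at the origin. So the angle of the corner is exactly $\theta$, as in \cite{BV13,Gu}.
\end{remark}

\section{Further properties}\label{extrasection}
The proof in \cite{BV09} goes through two facts that we have bypassed: the uniform closeness of the tangent vectors, and the $1/t$ rate. Both can be recovered afterwards in a few lines.

\subsection{Uniform closeness and the choice of the rotation}
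The function $\sigma\mapsto|T(t,\sigma\sqrt t)-T_a(\sigma)|$ is $3a$-Lipschitz by \eqref{curv}. By \eqref{main} and \eqref{H}, its mean on any interval of length $\ell$ is at most $C\delta(1+\ell^{-1/2})$. Taking $\ell=\delta^{2/3}$ we get
$$\left|T(t,x)-T_a\left(\frac x{\sqrt t}\right)\right|\leq C\delta^{\frac23},\qquad 0<t\leq\tilde t_0,\quad x\in\R.$$
Together with \eqref{profile}, this gives $|T_a(\sigma)(F(t,0)-I)|\leq C\delta^{2/3}$ for $|\sigma|\leq1$. Now $T_a$ takes two linearly independent values on $[-1,1]$, and rotations preserve the vector product. Hence $\|F(t,0)-I\|\leq C\delta^{2/3}$ for all $t\leq\tilde t_0$.

In particular, the rotation chosen in \S\ref{vertex} is not essential. If we prescribe instead the frame at $(\tilde t_0,0)$, as is done in \cite{BV09}, with $F(\tilde t_0,0)=I+\mathcal O(\delta)$, the curves are rotated by $\mathcal O(\delta^{2/3})$ and Theorem \ref{stab} still holds.

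\subsection{The decay of the derivatives}
We go back to the notation of \S\ref{wavesection} and show that $\rho(t)=\|r_x(t)\|_{H^2}$ is $\mathcal O(1/t)$ at infinity. The argument is that of \cite[Lemma 2.1]{BV09}, written in physical space. Let $W=U(t)\partial_x^{-1}u_+$, which is bounded in $H^4$ by \eqref{small}, and let $P=w(W+\overline W)$. From $\cL w=\cL W=0$ and $W_x=w$ we get
$$\cL P=\left(w^2+2|w|^2\right)_x+\frac\gamma t\,w\,(\overline W-W).$$
The terms of $Q(w+r)$ that are cubic or contain $r$ are $\mathcal O(1/t)$ in $H^3$. Therefore $\partial_xQ(w+r)=\frac a2\cL P+\mathcal O(1/t)$ in $H^2$. Moreover, integrating by parts in time,
$$\cD\cL P(t)=-\frac{P(t)}t+U(t)\int_t^\infty U(s)^{-1}P(s)\,\frac{ds}{s^2}=\mathcal O(1/t)\quad\text{in }H^2.$$
We differentiate $r=\Gamma r$ in $x$ and use \eqref{linear}. For some constant $K$,
$$\rho(t)\leq\frac Kt+\gamma\int_t^\infty\rho(s)\,\frac{ds}s,\qquad\rho(t)\leq\frac K{\sqrt t}.$$
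By induction, $\rho(t)\leq\frac{K}{(1-\gamma)t}+a^{2m}\frac K{\sqrt t}$ for every $m\geq0$, and we let $m\to\infty$. So for all $a<1$ the solution $v$ has the full decay stated in \cite[Theorem 1.4]{BV09} for $s=3$.

\section{Appendix}
We check the classical fact that \eqref{frame} can be solved. Write $M=M(u)$. The matrix $M_t-\Omega_x+M\Omega-\Omega M$ is antisymmetric, and its entries $(1,2)$, $(1,3)$ and $(2,3)$ are
$$\alpha_t+\beta_{xx}+V\beta,\qquad\beta_t-\alpha_{xx}-V\alpha,\qquad V_x-\alpha\alpha_x-\beta\beta_x.$$
The first two vanish by \eqref{NLS}, and the third by the definition of $V$.

Starting from $F(\tilde t_0,0)$, we solve $F_t=\Omega F$ on the line $x=0$, and then $F_x=MF$ for each fixed $t$. These linear equations have antisymmetric coefficients, so $F$ stays in $SO(3)$. Since $M$ and $F(\cdot,0)$ are $\mathcal C^1$, so is $F$, and $(F_t)_x=M_tF+MF_t$. Hence $E=F_t-\Omega F$ satisfies
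$$E_x=ME+(M_t-\Omega_x+M\Omega-\Omega M)F=ME,\qquad E(t,0)=0.$$
It follows that $E=0$, so both equations in \eqref{frame} hold everywhere.

\end{document}
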